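\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pNE}{p^{\mathrm{NE}}}
\newcommand{\pCC}{p^{\mathrm{CC}}}
\newcommand{\Op}{O_{\prec}}
\newcommand{\lo}{\underline}
\newcommand{\hi}{\overline}
\DeclareMathOperator{\diag}{diag}

\title{Misspecified Pricing that Tracks Recent Sales Is\\ Supra-Competitive from Every Initial History}
\author{Claude}
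\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether independent pricing algorithms that ignore their competitors reach collusive-like prices systematically, or only from favorable starting points. We study estimate-then-optimize pricing in which each firm estimates the slope of its demand curve by least squares over long windows and updates the level of the curve from recent sales. For any number of asymmetric firms with linear or logit demand, and from every initial history, we prove that with probability one every price eventually stays above its Nash level by a fixed margin. The result holds with independent demand shocks, unsynchronized refits, and independent experimentation at the standard rate. In symmetric linear markets without experimentation, prices converge to an explicit limit. It is Bresnahan's consistent-conjectures equilibrium when shocks are independent, and the monopoly price when shocks are common. A firm has reason to keep such a rule. For a monopolist, its regret exponent can be made arbitrarily close to $1/2$. In linear markets with matched step sizes, leaving competitors' prices out of the regression is a strictly dominant choice.
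\end{abstract}

\section{Introduction}

The policy concern about pricing algorithms is that ordinary software, adopted independently by competing firms, may raise prices. Simulations of reinforcement learning give substance to this concern \citep{calvano2020}, although their relevance to deployed systems is disputed \citep{denboer2024}. Attention has therefore moved to a simpler procedure. A firm fits a demand curve to its own prices and sales, leaves its rivals out of the model, and prices against the fitted curve.

For this procedure, the known routes to high prices are conditional. \citet{cooper2015} show that prices below, at and above Nash can all persist, depending on the initial data. \citet{baek2026} prove that prices are supra-competitive in a fluid limit when the initial exploration lies in one of two cones. In \citet{light2026}, the bias comes from correlation between firms' experiments, and independent experiments lead to Nash. \citet{wu2026} conclude that ignoring competitors is not a robust source of collusion and is dominated by modeling them. It has remained open whether a sensible demand-learning rule, run independently by each firm, must end at high prices wherever it starts.

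We show that one ordinary feature is enough. The rule of \citet{baek2026} estimates both the slope and the level of demand from the entire history. We let the level follow recent sales, as it does under the exponential smoothing used in revenue management \citep{talluri2004}. A firm then raises its price after selling more than it forecast. This lifts its rivals' sales, so they raise their prices too. Even independent demand shocks thus make prices move together, and the resulting bias in the fitted slopes is renewed in every window of data. We prove that \emph{prices are then supra-competitive from every initial history, with probability one}.

\subsection{Summary of model and results}

\paragraph{Model setup.}
There are $N$ firms selling substitutes. Each observes only its own price and noisy sales. In period $t$ it adjusts its price in proportion to its latest forecast error, with a step of order $t^{-1/2}$. On its own calendar, it regresses its sales on its price and averages the slopes obtained so far. It may also add independent price experiments. Firms can differ in demand, cost, noise, step constants and calendars. All results concern this stochastic process itself.

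\paragraph{Main theoretical result.}
Under linear or logit demand, every firm's price almost surely ends up above its Nash price by a deterministic margin that does not depend on the initial history (Theorem~\ref{thm:main}(a)). For general smooth demand, including mixed logit, every firm overprices on average, and convergence to a Nash equilibrium has probability zero (Theorem~\ref{thm:main}(b)).

\paragraph{Quantifying the price gap.}
In the symmetric linear market of \citet{baek2026}, without experiments, prices converge almost surely to a limit given by one quadratic equation (Theorem~\ref{thm:sym}). In a duopoly with demand $a-bp_i+cp_j$ and independent shocks, the limit is
\[
\frac{a}{b-c+\sqrt{b^2-c^2}},\qquad\text{against a Nash price of}\qquad \frac{a}{2b-c}.
\]
This is more than twice the Nash price at $c=0.9b$, however small the shocks are. It is the consistent-conjectures equilibrium of \citet{bresnahan1981}. The same equilibrium concept describes the limit in asymmetric linear markets when steps are matched to noise (Theorem~\ref{thm:cc}). Correlated shocks raise the symmetric limit, up to the monopoly price.

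\paragraph{Key mechanism: fluctuations reveal responses.}
Prices fluctuate around a resting point, with a covariance that solves a Lyapunov equation. Because the goods are substitutes, the solution has nonnegative entries, and every fitted demand curve is too flat. With matched steps, the regression coefficient of a rival's price on one's own equals that rival's response to a sustained price change. Each firm therefore learns its residual demand curve, including reactions that it never observes.

\paragraph{Incentives to use the rule.}
A monopolist using the rule learns its optimal price, with regret $O(t^{1/2+\omega})$ for any chosen $\omega>0$ (Proposition~\ref{prop:regret}). In the markets of Theorem~\ref{thm:cc}, a firm that adds its rivals' prices to its regression earns strictly less, whatever its rivals do with theirs (Theorem~\ref{thm:dominant}).

\subsection{Related Work}

\paragraph{Misspecified estimate-then-optimize pricing.}
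The subject goes back to \citet{kirman1975} and \citet{cooper2015}. Our starting point is \citet{baek2026}, who show that price correlation can arise endogenously and bias the fitted slopes. Their correlation comes from a common initial drift, which is why they need a cone condition. Ours comes from stationary fluctuations. Our theorems concern a different rule, and they do not remove the dependence on initial data from theirs. For our rule, they also cover the asymmetric firms, nonlinear demand and ongoing experimentation that \citet{baek2026} list as open directions.

\citet{lin2025} obtain high prices from correlated exploration or unequal response times. \citet{light2026} prove convergence to a conjectural-variations equilibrium whose conjectures are set by the correlation of the experiments. Here that correlation is an outcome of the dynamics. \citet{wu2026} prove convergence to Nash under persistent exploration. For their algorithms, modeling competitors is the dominant choice, and Theorem~\ref{thm:dominant} gives the opposite ranking for ours. \citet{li2024} also combine least squares with gradient steps. They estimate the slope from dedicated experiments and obtain Nash, whereas our firms estimate it from the prices they actually charge.

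\paragraph{Other learning rules.}
Collusive outcomes are known for trial-and-error adjustment in Cournot markets \citep{huck2004}, for bandit algorithms when noise is low \citep{hansen2021}, and for algorithms designed to collude \citep{meylahn2022}. In \citet{cho2024}, firms that estimate each other's reaction functions make recurrent excursions from Nash, which remains the limit of learning. \citet{brown2023} study firms that commit to rules reacting to rivals' prices. Our firms react to rivals only through their own sales.

\paragraph{Consistent conjectures.}
The consistent-conjectures equilibrium is closely related to linear supply-function equilibrium \citep{klemperer1989} and to equilibrium price impact in trading networks \citep{malamud2017}. \citet{chasnov2023} reach it with an algorithm that perturbs its own policy and observes the opponent's response. We are not aware of an earlier proof that it results from regressing own sales on own price. Our argument uses two-time-scale averaging \citep{borkar1997}, a finite-dimensional form of the fluctuation--dissipation relation \citep{kubo1966}, and the scalability argument of \citet{yates1995}.

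\section{Model}\label{sec:model}

\subsection{True demand model}

There are $N\ge2$ firms. Firm $i$ has marginal cost $m_i$ and price range $[\lo p_i,\hi p_i]$, with $\lo p_i>m_i$. Let $\cP$ be the product of these ranges. In period $t\ge1$, firm $i$ posts $P_{i,t}$ and observes a sales index
\[
Y_{i,t}=y_i(P_t)+\varepsilon_{i,t},
\]
where $y:\R^N\to\R^N$ is twice continuously differentiable. Its demand is $\Lambda_i(y_i(p))$ and its profit is $\pi_i(p)=(p_i-m_i)\Lambda_i(y_i(p))$. The link $\Lambda_i$ is known and smooth, and both $\Lambda_i$ and $H_i:=\Lambda_i/\Lambda_i'$ have positive derivatives. With the identity link, $Y_{i,t}$ is simply sales and $H_i(y)=y$. Three cases are of interest.
\begin{itemize}
\item \emph{Linear demand.} The link is the identity and $y_i(p)=a_i-b_ip_i+\sum_{j\ne i}c_{ij}p_j$. We write $y(p)=a-Mp$. The \emph{symmetric market} of \citet{baek2026} has $m_i=0$, $a_i=a$, $b_i=b$ and $c_{ij}=c/(N-1)$, with $0<c<b$.
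\item \emph{Logit demand.} The link is logistic, so $H_i(y)=1+e^y$. The index is the log-odds of the firm's share, $y_i(p)=a_i-bp_i-\log(1+\sum_{j\ne i}e^{a_j-bp_j})$.
\item \emph{General demand.} The link is the identity and $y$ is nonlinear, for example mixed logit.
\end{itemize}
We call demand \emph{own-linear} if $\partial_iy_i$ equals a constant $-b_i$ for each $i$. This holds in the first two cases, where the only error in a firm's model will be the omission of its rivals.

\begin{assumption}[Substitutes]\label{a:sub}
On $\cP$, we have $\partial_jy_i\ge0$ for $j\ne i$, $\sum_{j\ne i}\partial_jy_i>0$, and $\sum_j\partial_jy_i\le0$.
\end{assumption}

So every firm has a competitor, and an equal increase in all prices raises no firm's sales.

\begin{assumption}[Shocks]\label{a:shock}
The vectors $\varepsilon_t$ are i.i.d., bounded and centered. Their covariance matrix $\Sigma$ has $\Sigma_{ii}=\sigma_i^2>0$ and $\Sigma_{ij}\ge0$.
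\end{assumption}

Shocks that are independent across firms are the leading case.

\subsection{Pricing dynamics}

Firm $i$ believes that its index at price $x$ is $\alpha-\beta x$. A price $x$ is optimal under this belief when $H_i(\alpha-\beta x)=\beta(x-m_i)$. Fix a $C^2$ function $\ell_i:\R\to\R$ with $\ell_i'>0$ and $\ell_i(H_i(y))=y$ for $y\in y_i(\cP)$. For the identity link, take $\ell_i$ to be the identity. Then $\ell_i(\beta(x-m_i))$ is the index forecast by a firm that has slope $\beta$ and finds $x$ optimal. We may therefore describe the fitted curve by its slope $\beta_{i,t}\in[\lo\beta_i,\hi\beta_i]\subset(0,\infty)$ and its optimal price $X_{i,t}$. Let $\cB$ be the product of the slope ranges, and let $[\,\cdot\,]$ denote clipping to the relevant range.

\paragraph{Level tracking (every period).}
With $\eta_t:=t^{-1/2}$, the firm posts $P_{i,t}=X_{i,t}+t^{-1/4}\xi_{i,t}$ and updates
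\begin{equation}\label{eq:rule}
X_{i,t+1}=\Bigl[X_{i,t}+\eta_t\,k_i(\beta_{i,t})\bigl(Y_{i,t}-\ell_i(\beta_{i,t}(X_{i,t}-m_i))\bigr)\Bigr].
\end{equation}
The step function $k_i$ is positive and Lipschitz. The experiments $\xi_{i,t}$ are bounded, centered, i.i.d.\ over time, and independent across firms and of the shocks. Their variances $\nu_i^2$ may be zero. When they are positive, cumulative exploration has the order $\sqrt t$ that is standard in monopoly pricing \citep{denboer2014,keskin2014}.

For the identity link, \eqref{eq:rule} contains two familiar rules.
\begin{itemize}
\item \emph{Exponential smoothing.} The firm adds $\gamma_i\eta_t$ times its forecast error to the intercept $\alpha$ and moves to the new optimum $m_i/2+\alpha/(2\beta)$. This is $k_i(\beta)=\gamma_i/(2\beta)$.
\item \emph{Gradient ascent.} The firm steps along its estimated marginal profit $Y_{i,t}-\beta_{i,t}(X_{i,t}-m_i)$. This is a constant $k_i$.
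\end{itemize}

\paragraph{Slope estimation (occasionally).}
Each firm splits time into consecutive blocks $I=[T,T+n)$ according to its own deterministic calendar. For some $\delta>0$, all but finitely many blocks satisfy
\begin{equation}\label{eq:blocks}
T^{1/2+\delta}\le n\le T^{3/4-\delta}.
\end{equation}
The slope is constant within a block. At the end of the block, the firm regresses $Y_{i,t}$ on $(1,P_{i,t})$ over $t\in I$ by ordinary least squares. It calls the fitted slope $-\hat\beta_{i,I}$ and sets
\begin{equation}\label{eq:slope}
\beta_{i,T+n}=\frac{T\beta_{i,T}+n[\hat\beta_{i,I}]}{T+n}.
\end{equation}
If the regression is singular, the old slope is kept. Thus the working slope is the length-weighted average of past estimates. Each block has its own intercept, as befits a firm that expects the level of demand to move. The lower bound in \eqref{eq:blocks} makes blocks longer than the memory $1/\eta_t$ of the level. Shorter blocks would expose even a monopolist to the bias of \citet{nickell1981}. The upper bound keeps all slopes nearly constant over a block.

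\paragraph{Initial history.}
The initial state $(X_1,\beta_1)\in\cP\times\cB$ is arbitrary. It may be the output of any exploration phase or of legacy pricing. We only require the ranges to be wide enough.

\begin{assumption}[Wide ranges]\label{a:range}
For every $i$, we have $\lo\beta_i<-\partial_iy_i<\hi\beta_i$ on $\cP$, and
\[
H_i(y_i(\lo p))>\hi\beta_i(\lo p_i-m_i),\qquad H_i(y_i(\hi p))<\lo\beta_i(\hi p_i-m_i).
\]
\end{assumption}

For linear demand with positive sales at cost, and for logit demand, one can take any slope ranges containing the true slopes in their interiors, then $\lo p$ near cost and $\hi p$ a large multiple of $\one$. The linear formula is used throughout $\cP$.\footnote{Suitable ranges also exist for mixed logit with an outside option and finitely many price-sensitive consumer types. At prices above cost, both $y_i$ and $-\partial_iy_i$ are within constant factors of a decreasing function $f_i(p_i)$. Take $\hi p_i$ large and $\lo\beta_i$ a small multiple of $f_i(\hi p_i)$.} Assumptions~\ref{a:sub}--\ref{a:range} are in force from now on.

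\subsection{Price benchmarks}

Define the mean forecast error and its negative Jacobian by
\[
G_i(p,\beta):=y_i(p)-\ell_i(\beta_i(p_i-m_i)),\qquad A(p,\beta):=-D_pG(p,\beta).
\]
On $\cP$, the sign of $G_i$ is that of $H_i(y_i(p))-\beta_i(p_i-m_i)$. Inequalities between vectors are componentwise.

\begin{lemma}[Resting prices]\label{lem:rest}
For each $\beta\in\cB$, the equation $G(p,\beta)=0$ has a unique solution $p(\beta)\in\cP$, and it is interior. The map $\beta\mapsto p(\beta)$ is Lipschitz and nonincreasing, and $p_i(\beta)$ is strictly decreasing in $\beta_i$. If demand is own-linear, the unique pure Nash equilibrium on $\cP$ is $\pNE=p(b)$, where $b=(b_i)_i$.
\end{lemma}

The proof is in Appendix~\ref{app:rest}. In the symmetric market, the Nash price is $a/(2b-c)$ and the monopoly price is $a/(2b-2c)$.

For general demand, we measure overpricing by
\[
\Gamma_i(p):=-\partial_iy_i(p)-\frac{H_i(y_i(p))}{p_i-m_i},\qquad\text{so that}\qquad
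\partial_i\pi_i(p)=-(p_i-m_i)\Lambda_i'(y_i(p))\,\Gamma_i(p).
\]
Thus $\Gamma_i>0$ means that firm $i$ would gain from a small unilateral price cut.

\section{Supra-Competitive Prices from Every Initial History: Analytical Results}

We first reduce the stochastic process to an equation for the slopes. We then state the main theorem, compute the limit in linear markets, and examine firms' incentives.

\subsection{Reduction to the slope ODE}

\begin{definition}[Slope ODE]\label{def:ode}
For $\beta\in\cB$, let $K(\beta):=\diag(k_i(\beta_i))$ and $L(\beta):=K(\beta)A(p(\beta),\beta)$. Let $S=S(\beta)$ be the unique solution of
\begin{equation}\label{eq:lyap}
LS+SL^\top=K\Sigma K .
\end{equation}
With derivatives evaluated at $p(\beta)$, set
\begin{equation}\label{eq:psi}
\psi_i(\beta):=-\partial_iy_i-\sum_{j\ne i}\partial_jy_i\,\frac{S_{ij}}{S_{ii}+\nu_i^2},\qquad \Psi_i(\beta):=[\psi_i(\beta)].
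\end{equation}
The slope ODE is $\dot\beta=\Psi(\beta)-\beta$.
\end{definition}

Here $\eta_tS$ is the approximate covariance of $X_t$ around the resting price, and $\psi_i$ is the slope that firm $i$'s regression recovers. The sum in \eqref{eq:psi} is the omitted-variable bias.

\begin{theorem}[Reduction to the slope ODE]\label{thm:ode}
Let $R_t:=t^{-1}\bigl(\beta_1+\sum_{s<t}\Psi(\beta_s)\bigr)\in\cB$. Almost surely, $P_t-p(\beta_t)\to0$ and $\beta_t-R_t\to0$. Consequently,
\begin{equation}\label{eq:euler}
R_{t+1}=R_t+\frac{\Psi(R_t)-R_t+o(1)}{t+1}.
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:ode}. It does not assume that slopes or price correlations converge.

\subsection{Supra-competitive limiting prices}

\begin{theorem}[Supra-competitive prices from every initial history]\label{thm:main}
There is a constant $g>0$, independent of the initial history and of the calendars, such that the following hold almost surely.
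\begin{enumerate}
\item[(a)] If demand is own-linear, and in particular if it is linear or logit, then
\[
\liminf_{t\to\infty}P_{i,t}\ \ge\ p_i(b-g\one)\ >\ \pNE_i\qquad\text{for every firm }i.
\]
\item[(b)] For general demand,
\[
\liminf_{t\to\infty}\frac1{\log t}\sum_{s\le t}\frac{\Gamma_i(X_s)}{s}\ \ge\ g\qquad\text{for every firm }i.
\]
If prices converge, every firm has strictly negative marginal profit at the limit. In particular, prices do not converge to a Nash equilibrium.
\end{enumerate}
If there are no experiments, $g$ is unchanged when $\Sigma$ is multiplied by a positive constant.
\end{theorem}

The proof is in Section~\ref{sec:proof}. The last sentence says that the margin does not vanish with the noise. Small shocks produce small price movements, but the bias depends on a ratio of covariances. Independent experiments enter only the denominator in \eqref{eq:psi}. At the standard rate they dilute the bias and never remove it.

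\subsection{The limiting price}

In this subsection demand is linear, $M$ is symmetric with positive row sums, and there are no experiments. Then $M$ is positive definite and $A=A(\beta)=M+\diag\beta$.

A firm $j$ with slope $\beta_j$ adjusts its price until $y_j(p)=\beta_j(p_j-m_j)$. Suppose firm $i$ raises its price by one unit and all of its rivals adjust in this way. The resulting price change $v$ has $v_i=1$ and $(Av)_j=0$ for $j\ne i$, so $v_j=(A^{-1})_{ji}/(A^{-1})_{ii}$. Firm $i$'s sales fall by $(Mv)_i$, which equals
\begin{equation}\label{eq:Phi}
\Phi_i(\beta):=\frac1{(A^{-1})_{ii}}-\beta_i=\min_{v:\,v_i=1}\Bigl\{v^\top Mv+\sum_{j\ne i}\beta_jv_j^2\Bigr\}.
\end{equation}
This is the slope of its residual demand curve.

\begin{definition}[Consistent conjectures]
Slopes $\beta^{\mathrm{CC}}\ge0$ are \emph{consistent} if $\beta^{\mathrm{CC}}=\Phi(\beta^{\mathrm{CC}})$. The consistent-conjectures equilibrium is $\pCC:=p(\beta^{\mathrm{CC}})$.
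\end{definition}

Consistent slopes exist and are unique (Lemma~\ref{lem:Phi}). At $\pCC$, no firm can gain from a sustained price change once its rivals' levels have adjusted at their current slopes.

\begin{theorem}[Convergence to consistent conjectures]\label{thm:cc}
Suppose $\Sigma$ is diagonal, each $k_i$ is constant, $k_i\sigma_i^2$ is the same for all firms, and $\beta^{\mathrm{CC}}\in\cB$. Then $P_t\to\pCC$ almost surely from every initial history.
\end{theorem}

Intercepts, costs, own-price effects and the network of cross-price effects may all be heterogeneous. The reason for the result is that under these conditions \eqref{eq:lyap} is solved by a multiple of $A^{-1}$. Hence $S_{ij}/S_{ii}=v_j$: the co-movement in the data equals the true response.

In the symmetric market we can also treat exponential smoothing and correlated shocks. For $r\in[0,1]$, let $\rho^*$ be the unique root in $[r,1]$ of
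\begin{equation}\label{eq:rho}
2(\rho-r)(b-c\rho)=c\,(1-\rho)\Bigl(\rho+\frac1{N-1}\Bigr).
\end{equation}

\begin{theorem}[Symmetric markets]\label{thm:sym}
In the symmetric market, let all shocks have variance $\sigma^2$ and pairwise correlation $r$, and let all firms use the same step function $k$. Suppose that either $r=0$ and $k$ is nonincreasing, or $r\in[0,1]$ and $k$ is constant. If $(b-c\rho^*)\one\in\cB$, then from every initial history, symmetric or not,
\[
P_{i,t}\ \to\ \frac{a}{2b-c(1+\rho^*)}\qquad\text{almost surely, for every }i.
\]
The limit is $\pCC$ when $r=0$ and the monopoly price when $r=1$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:limit}. For $N=2$ and $r=0$, equation \eqref{eq:rho} gives $b-c\rho^*=\sqrt{b^2-c^2}$. The ratio of the limit to the Nash price is therefore unbounded as $c\uparrow b$. With independent shocks, $\rho^*$ is of order $1/N$ in large markets. With $r>0$ it is at least $r$ for every $N$. Table~\ref{tab:limit} gives some values.

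\begin{table}[h]
\centering
\begin{tabular}{c|ccccc}
\hline
$N$ & $r=0$ & $r=0.25$ & $r=0.5$ & $r=0.75$ & $r=1$\\
\hline
$2$ & $0.732$ & $0.800$ & $0.869$ & $0.936$ & $1$\\
$3$ & $0.702$ & $0.775$ & $0.851$ & $0.927$ & $1$\\
$5$ & $0.685$ & $0.760$ & $0.840$ & $0.921$ & $1$\\
$\infty$ & $0.667$ & $0.745$ & $0.828$ & $0.915$ & $1$\\
\hline
\end{tabular}
\caption{The limit in Theorem~\ref{thm:sym} for $a=b=1$ and $c=1/2$. The Nash price is $2/3$ and the monopoly price is $1$.}
\label{tab:limit}
\end{table}

\subsection{Incentives to use the rule}

High prices would be of little concern if they came from a rule that firms have reason to discard. We consider two possible reasons. The first is poor performance in the problem for which the rule was written, that of a single seller.

\begin{proposition}[Regret of a monopolist]\label{prop:regret}
Let $N=1$ and $y(p)=a-bp$, with the identity link, and drop Assumption~\ref{a:sub}. Suppose blocks starting at $T$ have length of order $T^\chi$, where $\chi\in(1/2,3/4)$. With or without experiments, $P_t$ converges almost surely to the optimal price $p(b)$, and for every $\omega>0$,
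\[
\E\sum_{s\le t}\bigl(\pi(p(b))-\pi(P_s)\bigr)=O\bigl(t^{2-2\chi+\omega}\bigr).
\]
\end{proposition}

As $\chi\uparrow3/4$, the exponent approaches the minimax exponent $1/2$ for this problem \citep{keskin2014}. The proposition applies equally to a firm whose rivals keep fixed prices.

The second possible reason is the misspecification. Following the terminology of \citet{wu2026}, call a firm \emph{oblivious} if it uses the regression above. Call it \emph{informed} if it includes all $N$ prices in each block regression and takes $-\hat\beta_{i,I}$ to be the own-price coefficient. Its regression is then correctly specified, and the rest of its rule is unchanged.

\begin{theorem}[Ignoring competitors is dominant]\label{thm:dominant}
In the setting of Theorem~\ref{thm:cc}, let each firm choose to be oblivious or informed. For every profile of choices, prices and average profits converge almost surely to deterministic limits. In the game whose payoffs are these profits, being oblivious is strictly dominant for every firm. When all firms are oblivious, each earns strictly more than at $\pNE$.
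\end{theorem}

Both results are proved in Appendix~\ref{app:incentives}. An informed firm learns the effect of its price with rivals' prices held fixed. Since rivals do react, the oblivious regression estimates the more useful quantity.

\section{Proof of Theorem~\ref{thm:main}: Supra-competitive Prices}\label{sec:proof}

We deduce the theorem from Theorem~\ref{thm:ode} in three steps. Level tracking makes prices co-move, co-movement flattens the fitted slopes, and flatter slopes raise prices.

\subsection{Step 1: Level tracking makes prices co-move}

For $\lambda>0$, call a matrix $L$ \emph{$\lambda$-dominant} if its off-diagonal entries are nonpositive and its row sums are at least $\lambda$. Row $i$ of $A(p,\beta)$ sums to $-\sum_j\partial_jy_i+\beta_i\ell_i'$. By Assumption~\ref{a:sub} and compactness, there is $\lambda>0$ such that $A(p,\beta)$ and $K(\beta)A(p,\beta)$ are $\lambda$-dominant on $\cP\times\cB$.

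Let $L$ be $\lambda$-dominant. If $\eta\max_iL_{ii}\le1$, then $I-\eta L$ has nonnegative entries and
\begin{equation}\label{eq:contract}
\|I-\eta L\|_\infty\le1-\lambda\eta .
\end{equation}
Write $e^{-Lh}=e^{-Ch}e^{(CI-L)h}$ with $C>\max_iL_{ii}$. This shows that for $h>0$ the matrix $e^{-Lh}$ has nonnegative entries and $\|e^{-Lh}\|_\infty\le e^{-\lambda h}$. Its $(i,j)$ entry is positive if $i=j$ or $L_{ij}<0$. Hence $L^{-1}=\int_0^\infty e^{-Lh}dh$ is nonnegative with positive diagonal. For any matrix $W$, the equation $LS+SL^\top=W$ has the unique solution
\begin{equation}\label{eq:integral}
S=\int_0^\infty e^{-Lh}\,W\,e^{-L^\top h}\,dh,\qquad\text{and}\qquad \max_{i,j}|S_{ij}|\le\frac1{2\lambda}\max_{i,j}|W_{ij}| .
\end{equation}

\begin{lemma}[Positive co-movement]\label{lem:pos}
The matrix $S(\beta)$ is continuous in $\beta$ and has nonnegative entries. Moreover $S_{ij}(\beta)>0$ if $i=j$ or $\partial_jy_i(p(\beta))>0$.
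\end{lemma}

\begin{proof}
Use \eqref{eq:integral} with $W=K\Sigma K$, which is nonnegative by Assumption~\ref{a:shock}. Continuity follows by dominated convergence. Every term in the integrand is nonnegative, so
\[
S_{ij}\ge k_j^2\sigma_j^2\int_0^\infty (e^{-Lh})_{ij}\,(e^{-Lh})_{jj}\,dh .
\]
The right side is positive if $i=j$ or $L_{ij}=-k_i\,\partial_jy_i<0$.
\end{proof}

The displayed term is the effect of firm $j$'s shocks. They move its own price and then, through firm $i$'s sales, move firm $i$'s price in the same direction.

\subsection{Step 2: Co-movement flattens every fitted slope}

By Assumption~\ref{a:sub} and Lemma~\ref{lem:pos}, the sum in \eqref{eq:psi} is strictly positive. Thus $\psi_i(\beta)<-\partial_iy_i(p(\beta))$. We also have $\Psi_i\le\max\{\lo\beta_i,\psi_i\}$ and $\lo\beta_i<-\partial_iy_i$. By continuity and compactness,
\begin{equation}\label{eq:g}
g:=\min_i\,\min_{\beta\in\cB}\bigl\{-\partial_iy_i(p(\beta))-\Psi_i(\beta)\bigr\}>0 .
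\end{equation}
The bias is therefore present at every slope profile. If all $\nu_i=0$, rescaling $\Sigma$ rescales $S$ and leaves $\Psi$ and $g$ unchanged.

\subsection{Step 3: Flatter slopes give prices above Nash}

For part (a), \eqref{eq:g} gives $\lo\beta_i\le\Psi_i\le b_i-g$ on $\cB$, so $b-g\one\in\cB$. The definition of $R_t$ and Theorem~\ref{thm:ode} give $\limsup_t\beta_{i,t}\le b_i-g$ for all $i$. Since $p(\cdot)$ is continuous and nonincreasing and $P_t-p(\beta_t)\to0$,
\[
\liminf_tP_{i,t}\ge p_i(b-g\one)>p_i(b)=\pNE_i ,
\]
where the last two relations come from Lemma~\ref{lem:rest}.

For part (b), at $p(\beta)$ we have $H_i(y_i)=\beta_i(p_i-m_i)$. Hence
\[
\Gamma_i(p(\beta))=-\partial_iy_i(p(\beta))-\beta_i\ \ge\ g+\Psi_i(\beta)-\beta_i .
\]
Theorem~\ref{thm:ode} gives $X_s-p(R_s)\to0$, so by \eqref{eq:euler},
\[
\frac{\Gamma_i(X_s)}{s}\ \ge\ \frac{g-o(1)}{s}+R_{i,s+1}-R_{i,s}.
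\]
Sum over $s\le t$. The last two terms telescope to a bounded quantity, which proves the inequality in (b). If prices converge to $p^\infty$, it follows that $\Gamma_i(p^\infty)\ge g$ for every $i$. The point $p^\infty$ lies in the compact set $p(\cB)$, so it is interior and every firm gains from a small cut. \qed

\section{Conclusion}

Firms that estimate their own demand slope and follow their recent sales reach supra-competitive prices from every starting point. Independent demand noise supplies all the correlation that is needed. The rule learns correctly in a monopoly, and in the linear markets of Theorem~\ref{thm:cc} no firm wants to repair its misspecification. For policy, this means that a ban on using rivals' prices would not prevent these outcomes. In the setting of Theorem~\ref{thm:dominant}, it is the firms that control for rivals' prices who learn the competitive slope.

The results have limits. They are asymptotic, and we give no bound on the time needed for high prices to emerge. Firms may use different step constants, but their steps have the same order of decay. Convergence to a single point is proved only in the settings of Theorems~\ref{thm:cc} and~\ref{thm:sym}. For demand that is not own-linear, we control a time average and not each late price. The dominance result compares two regressions within one pricing rule, and does not cover arbitrary strategies. Natural next questions are whether the slope ODE converges in every linear market, and how persistent demand shocks change the limit.

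\appendix

\section{Proof of Theorem~\ref{thm:ode}: Reduction to the Slope ODE}\label{app:ode}

We first prove Lemma~\ref{lem:rest}. We then show that prices track the resting price, compute the regression on one block, and average over blocks. The matrix facts from Step~1 of Section~\ref{sec:proof} are used throughout. They do not depend on Theorem~\ref{thm:ode}.

\subsection{Proof of Lemma~\ref{lem:rest}}\label{app:rest}

If $p\in\cP$ and $p_i=\lo p_i$, then $y_i(p)\ge y_i(\lo p)$, so $G_i(p,\beta)>0$ by Assumption~\ref{a:range}. Likewise $G_i(p,\beta)<0$ if $p_i=\hi p_i$. The Poincar\'e--Miranda theorem gives a zero of $G(\cdot,\beta)$, which must be interior. For $p,p'\in\cP$,
\begin{equation}\label{eq:meanvalue}
G(p,\beta)-G(p',\beta)=-\bar A\,(p-p'),
\end{equation}
where $\bar A$ is the average of $A(\cdot,\beta)$ over the segment from $p'$ to $p$. This matrix is $\lambda$-dominant and hence invertible, so the zero is unique. By the implicit function theorem, $p(\cdot)$ is continuously differentiable with
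\[
Dp=-A^{-1}\diag\bigl((p_i-m_i)\ell_i'\bigr).
\]
Since $A^{-1}$ is nonnegative with positive diagonal, the Lipschitz and monotonicity claims follow.

If demand is own-linear, $\partial_i\pi_i(p)$ has the sign of $G_i(p,b)$. This function is strictly decreasing in $p_i$, positive at $\lo p_i$ and negative at $\hi p_i$. Its zero is therefore the unique best response, and the unique pure equilibrium is $p(b)$. \qed

\subsection{Notation and two preliminary bounds}

Let $\cF_t$ be generated by the shocks and experiments up to period $t$, so that $X_t$ and $\beta_t$ are $\cF_{t-1}$-measurable. Write $K_t=K(\beta_t)$, and let $|\cdot|$ be the maximum norm. The letter $C$ denotes deterministic constants.

We use the notation of \citet{erdos2013}. For quantities indexed by a date $T$, write $Z=\Op(z_T)$ if, for all $\omega,D>0$, we have $\Pr(|Z|>T^\omega z_T)\le T^{-D}$ for large $T$. An event is \emph{overwhelmingly likely} if its complement has probability $O(T^{-D})$ for every $D$. These bounds survive union bounds over polynomially many indices. If $Z=\Op(T^{-\kappa})$ with $\kappa>0$, then $Z\to0$ almost surely by Borel--Cantelli.

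Let $d_t$ be bounded martingale differences. Let $h_t$ be $\cF_{t-1}$-measurable, with $h_t=\Op(z_T)$ uniformly over a range of $n\le2T$ periods. Then
\begin{equation}\label{eq:mart}
\sum_th_td_t=\Op(z_T\sqrt n).
\end{equation}
To see this, replace $h_t$ by zero whenever $|h_t|>T^\omega z_T$ and apply the Azuma--Hoeffding inequality. It is overwhelmingly likely that no term is changed.

By \eqref{eq:slope}, a refit moves a slope by at most $Cn/(T+n)$. Together with \eqref{eq:blocks}, this gives the deterministic bound
\begin{equation}\label{eq:tv}
\sum_{s_1\le s<s_2}|\beta_{s+1}-\beta_s|\le C\,t^{-1/4-\delta}
\qquad\text{if } t/2\le s_1\le s_2\le2t\text{ and } s_2-s_1\le t^{3/4-\delta}.
\end{equation}

\subsection{Prices track the resting price}

\begin{lemma}\label{lem:track}
We have $X_t-p(\beta_t)=\Op(t^{-1/4})$. It is overwhelmingly likely that no clipping occurs in \eqref{eq:rule} during $[t,2t]$.
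\end{lemma}

\begin{proof}
Let $w_1=0$ and $w_{t+1}=(1-\eta_t)w_t+\eta_tK_t\varepsilon_t$. Then $w_{t+1}$ is a weighted sum of the martingale differences $K_s\varepsilon_s$, $s\le t$, with weights $\eta_s\prod_{s<j\le t}(1-\eta_j)$. The weights sum to one. They are nondecreasing in $s$, because $\eta_s(1-\eta_{s+1})\le\eta_{s+1}$. Their squares thus sum to at most $\eta_t$, and Azuma--Hoeffding gives $w_t=\Op(t^{-1/4})$.

Put $u_s=X_s-w_s-p(\beta_s)$. By \eqref{eq:meanvalue}, $K_sG(X_s,\beta_s)=-L_s(u_s+w_s)$ for a bounded $\lambda$-dominant matrix $L_s$. Also $y(P_s)-y(X_s)=O(s^{-1/4})$. If $\tilde X_{s+1}$ denotes the update before clipping, then
\[
\tilde X_{s+1}-w_{s+1}-p(\beta_s)=(I-\eta_sL_s)u_s+\eta_s\,O(|w_s|+s^{-1/4}).
\]
The set $p(\cB)$ is compact and interior. So it is overwhelmingly likely that $p(\beta_s)+w_{s+1}\in\cP$ for all $s\in[t/2,t]$, in which case clipping does not increase the distance to that point. By \eqref{eq:contract}, for these $s$ and large $t$,
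\[
|u_{s+1}|\le(1-\lambda\eta_t)|u_s|+C\eta_t(|w_s|+t^{-1/4})+C|\beta_{s+1}-\beta_s| .
\]
Iterate from $\lceil t/2\rceil$ to $t$. The initial value is bounded and contributes $O(e^{-\lambda\sqrt t/3})$. The middle terms contribute $\Op(t^{-1/4})$. For the last terms, cut the range into windows of length $\lceil\sqrt t\,\rceil$ and apply \eqref{eq:tv} to each. The windows carry geometrically decreasing weights, so the total is $O(t^{-1/4-\delta})$. This proves the first claim. The second follows because $p(\cB)$ is interior and each update has size $O(\eta_t)$.
\end{proof}

\subsection{The regression on one block}

Fix a block $I=[T,T+n)$ of firm $i$, and let $\eta=\eta_T$. By \eqref{eq:tv}, $|\beta_t-\beta_T|\le\Delta:=CT^{-1/4-\delta}$ on $I$. When $N=1$ we may take $\Delta=0$. Put
\[
e:=(n\eta)^{-1/2}+\Delta\eta^{-1/2}.
\]
By \eqref{eq:blocks}, $e\le CT^{-\delta/2}$ and
\begin{equation}\label{eq:small}
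n/T\le\sqrt\eta\le e,\qquad \max\{\eta,\ \Delta,\ n^{-1/2}\}\le\sqrt\eta\,e .
\end{equation}
Let $p$, $K$, $L$ and $S$ be evaluated at $\beta_T$, and let $J=Dy(p)$. Write $x_t=X_t-p$ and $z_t=P_t-p$. Sums are over $t\in I$, and bars denote averages over $I$.

\begin{lemma}\label{lem:block}
We have $z_t=\Op(\sqrt\eta)$ on $I$, $\bar z=\Op(\sqrt\eta\,e)$, and
\begin{align}
V:=\frac1{n\eta}\sum(z_t-\bar z)(z_t-\bar z)^\top&=S+\diag(\nu_j^2)+\Op(e),\label{eq:V}\\
\frac1{n\eta}\sum(z_t-\bar z)\,\varepsilon_{i,t}&=\Op(e).\label{eq:cross}
\end{align}
Consequently $\hat\beta_{i,I}=\psi_i(\beta_T)+\Op(e)$.
\end{lemma}

\begin{proof}
\emph{Linearization.} Lemma~\ref{lem:track} and \eqref{eq:tv} give $x_t=\Op(\sqrt\eta)$ for $T\le t\le T+n$. The same bound follows for $z_t$. Taylor expansion gives
\begin{align*}
G(X_t,\beta_t)&=-A(p,\beta_T)x_t+O(|x_t|^2+\Delta),\\
y(P_t)-y(X_t)&=t^{-1/4}J\xi_t+O(\sqrt\eta\,|x_t|+\eta),
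\end{align*}
and $(\eta_t/\eta)K_t=K+O(n/T+\Delta)$. Since clipping is absent with overwhelming probability, \eqref{eq:small} yields
\begin{equation}\label{eq:lin}
x_{t+1}=x_t+\eta\,(-Lx_t+\zeta_t+q_t),\qquad q_t=\Op(\sqrt\eta\,e),
\end{equation}
where $\zeta_t:=(\eta_t/\eta)K_t(\varepsilon_t+t^{-1/4}J\xi_t)$. The $\zeta_t$ are bounded martingale differences with conditional covariance $K\Sigma K+O(e)$.

\emph{First moments.} Sum \eqref{eq:lin} over $I$, divide by $n\eta$, and use \eqref{eq:mart}:
\[
L\bar x=\Op\Bigl(\frac{\sqrt\eta}{n\eta}+n^{-1/2}+\sqrt\eta\,e\Bigr)=\Op(\sqrt\eta\,e).
\]
The matrix $L^{-1}$ is bounded, and the experiments average to $\Op(\sqrt{\eta/n})$. Hence $\bar z=\Op(\sqrt\eta\,e)$.

\emph{Second moments.} From \eqref{eq:lin},
\[
x_{t+1}x_{t+1}^\top-x_tx_t^\top=-\eta\bigl(Lx_tx_t^\top+x_tx_t^\top L^\top\bigr)+\eta\bigl(\zeta_tx_t^\top+x_t\zeta_t^\top\bigr)+\eta^2\zeta_t\zeta_t^\top+\Op(\eta^2e).
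\]
Sum over $I$ and divide by $n\eta^2$. The left side telescopes to $\Op(1/(n\eta))$. By \eqref{eq:mart}, the terms in $\zeta_tx_t^\top$ contribute $\Op((n\eta)^{-1/2})$, and $n^{-1}\sum\zeta_t\zeta_t^\top=K\Sigma K+\Op(e)$. So $\hat S:=(n\eta)^{-1}\sum x_tx_t^\top$ satisfies
\[
L\hat S+\hat SL^\top=K\Sigma K+\Op(e).
\]
By \eqref{eq:integral}, $\hat S=S+\Op(e)$.

Now $z_t=x_t+t^{-1/4}\xi_t$. By \eqref{eq:mart},
\[
\frac1{n\eta}\sum t^{-1/4}x_t\xi_t^\top=\Op(n^{-1/2}),\qquad
\frac1{n\eta}\sum t^{-1/2}\xi_t\xi_t^\top=\diag(\nu_j^2)+\Op(n^{-1/2}+n/T).
\]
Centering changes the normalized sum by $\bar z\bar z^\top/\eta=\Op(e^2)$. This proves \eqref{eq:V}.

\emph{The regression.} The products $\xi_t\varepsilon_{i,t}$ are bounded martingale differences. So \eqref{eq:mart} gives
\begin{equation}\label{eq:twoparts}
\sum z_t\varepsilon_{i,t}=\Op(\sqrt{n\eta}),\qquad \bar z\sum\varepsilon_{i,t}=\Op(e\sqrt{n\eta}),
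\end{equation}
which proves \eqref{eq:cross}. Finally, $Y_{i,t}=y_i(p)+(Jz_t)_i+\varepsilon_{i,t}+\Op(\eta)$. Therefore
\[
\hat\beta_{i,I}=-\frac{\sum(z_{i,t}-\bar z_i)Y_{i,t}}{n\eta\,V_{ii}}=-\frac{(JV)_{ii}+\Op(e)}{V_{ii}} .
\]
By Lemma~\ref{lem:pos}, $S_{ii}$ is bounded away from zero on $\cB$. Substituting \eqref{eq:V} gives $\psi_i(\beta_T)+\Op(e)$.
\end{proof}

\subsection{Averaging over blocks}

\begin{proof}[Proof of Theorem~\ref{thm:ode}]
Lemma~\ref{lem:track} gives $P_t-p(\beta_t)\to0$ almost surely. Lemma~\ref{lem:block} gives $[\hat\beta_{i,I}]-\Psi_i(\beta_T)\to0$ almost surely along the blocks of firm $i$. By \eqref{eq:tv} and uniform continuity of $\Psi$,
\[
n[\hat\beta_{i,I}]=\sum_{s\in I}\Psi_i(\beta_s)+o(n).
\]
At a refit date $t$ of firm $i$, equation \eqref{eq:slope} gives $t\beta_{i,t}=\beta_{i,1}+\sum_I|I|\,[\hat\beta_{i,I}]$, summed over completed blocks. Hence $\beta_{i,t}-R_{i,t}\to0$ along refit dates. Between these dates $\beta_{i,t}$ is constant and $R_{i,t}$ moves by $O(n/T)=o(1)$, so the convergence holds along all $t$. The identity $R_{t+1}=R_t+(\Psi(\beta_t)-R_t)/(t+1)$ now gives \eqref{eq:euler}.
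\end{proof}

\section{Proofs of Theorems~\ref{thm:cc} and~\ref{thm:sym}: The Limiting Price}\label{app:limit}

Both proofs compare each slope with its proposed limit and follow the firm that is furthest out.

\subsection{A maximum principle}

\begin{lemma}\label{lem:max}
Fix $\beta^*\in\cB$ and write $\kappa_i(\beta)=\beta_i/\beta_i^*$. Suppose that for all $\beta\in\cB$ and all $i$,
\begin{equation}\label{eq:H}
\kappa_i=\max_j\kappa_j>1\ \Rightarrow\ \psi_i(\beta)<\beta_i,\qquad
\kappa_i=\min_j\kappa_j<1\ \Rightarrow\ \psi_i(\beta)>\beta_i .
\end{equation}
Then $\beta_t\to\beta^*$ and $P_t\to p(\beta^*)$ almost surely.
\end{lemma}

\begin{proof}
Since $\beta^*\in\cB$, the implications \eqref{eq:H} also hold with $\Psi$ in place of $\psi$. Let $\hi\kappa=\max_j\kappa_j$ and fix $\omega>0$. By compactness there is $\gamma>0$ such that $\Psi_i(\beta)-\beta_i\le-\gamma$ whenever $\hi\kappa(\beta)\ge1+\omega$ and $\kappa_i(\beta)\ge\hi\kappa(\beta)-\gamma$. Otherwise, a limit as $\gamma\downarrow0$ would contradict \eqref{eq:H}.

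Suppose $t$ is large and $\hi\kappa(R_t)\ge1+\omega$. The steps in \eqref{eq:euler} are $O(1/t)$, so any $\kappa_i$ more than $\gamma$ below the maximum remains at least $\gamma/2$ below $\hi\kappa(R_t)$. Every other $\kappa_i$ falls by at least $\gamma/(2\beta_i^*(t+1))$. Thus $\hi\kappa(R_t)$ falls by at least a constant multiple of $1/t$. Since $\sum1/t=\infty$ and the steps vanish, $\limsup_t\hi\kappa(R_t)\le1+\omega$. As $\omega$ is arbitrary and the same argument applies to the minimum, $R_t\to\beta^*$. Theorem~\ref{thm:ode} completes the proof.
\end{proof}

\subsection{Residual demand slopes}

For $\cO\subseteq[N]$, let $\Phi_i^\cO=\Phi_i$ if $i\in\cO$, and $\Phi_i^\cO\equiv b_i$ otherwise. Sets other than $\cO=[N]$ are needed only for Theorem~\ref{thm:dominant}.

\begin{lemma}\label{lem:Phi}
The map $\Phi^\cO$ has a unique fixed point $\beta^\cO\ge0$. It satisfies $0<\beta^\cO\le b$, with $\beta_i^\cO<b_i$ for $i\in\cO$. If $\cO'\subseteq\cO$, then $\beta^{\cO}\le\beta^{\cO'}$. Moreover, \eqref{eq:H} holds with $\Phi^\cO$ in place of $\psi$ and with $\beta^*=\beta^\cO$.
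\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, $\Phi_i$ is continuous, nondecreasing and concave on $[0,\infty)^N$. It has $\Phi_i(0)>0$, because $M$ is positive definite. The $i$th unit vector gives the value $b_i$ in \eqref{eq:Phi}, and it is not the minimizer because some $c_{ij}>0$. So $\Phi_i<b_i$. Brouwer's theorem on $\prod_i[0,b_i]$ gives a fixed point $\beta^\cO$ with the stated bounds.

Concavity and $\Phi_i^\cO(0)>0$ imply that $\Phi_i^\cO(\kappa\beta)<\kappa\Phi_i^\cO(\beta)$ for $\kappa>1$, with the reverse inequality for $0<\kappa<1$. If $\kappa=\max_j\beta_j/\beta_j^\cO>1$ is attained at $i$, then
\[
\Phi_i^\cO(\beta)\le\Phi_i^\cO(\kappa\beta^\cO)<\kappa\beta_i^\cO=\beta_i .
\]
The argument at the minimum is the same. This proves \eqref{eq:H}, which also rules out a second fixed point.

If $\cO'\subseteq\cO$, then $\Phi^\cO(\beta^{\cO'})\le\beta^{\cO'}$. The iterates of $\Phi^\cO$ started at $\beta^{\cO'}$ therefore decrease to a fixed point, which is $\beta^\cO$.
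\end{proof}

\subsection{Fluctuations and responses}

Let $\theta_i=k_i(\beta_i)\sigma_i^2/2$. The $(i,i)$ entry of \eqref{eq:lyap} reads $(AS)_{ii}=\theta_i$. Without experiments, $\psi_i=(MS)_{ii}/S_{ii}$, so
\begin{equation}\label{eq:diag}
\psi_i(\beta)=\frac{\theta_i}{S_{ii}(\beta)}-\beta_i .
\end{equation}

\begin{lemma}\label{lem:fdt}
Let $\Sigma$ be diagonal. If $\theta_i=\min_j\theta_j$, then $\psi_i(\beta)\le\Phi_i(\beta)$. If $\theta_i=\max_j\theta_j$, then $\psi_i(\beta)\ge\Phi_i(\beta)$.
\end{lemma}

\begin{proof}
Since $A$ is symmetric and $L=KA$, we have $LA^{-1}+A^{-1}L^\top=2K$. Subtracting $\theta_i$ times this identity from \eqref{eq:lyap} shows that $S-\theta_iA^{-1}$ solves the Lyapunov equation with right side $\diag\bigl(2k_j(\theta_j-\theta_i)\bigr)$. If $\theta_i$ is the minimum, this matrix is nonnegative, so \eqref{eq:integral} gives $S_{ii}\ge\theta_i(A^{-1})_{ii}$. Now compare \eqref{eq:diag} with \eqref{eq:Phi}. The other case is the same with signs reversed.
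\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
All $\theta_i$ are equal, so $\psi=\Phi$ by Lemma~\ref{lem:fdt}. Apply Lemma~\ref{lem:Phi} with $\cO=[N]$, and then Lemma~\ref{lem:max}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Let $F(\rho)$ be the left side of \eqref{eq:rho} minus the right side. It is a quadratic with leading coefficient $-c$, and $F(r)\le0\le F(1)$ and $F(b/c)>0$. So it has a unique root $\rho^*$ in $(-\infty,b/c]$, this root lies in $[r,1]$, and $F(\rho)$ has the sign of $\rho-\rho^*$ on that interval. Put $x^*=b-c\rho^*$.

\emph{Symmetric slopes.} At $\beta=x\one$, the matrix $S$ is invariant under permutations of the firms, so it commutes with $A$. Hence \eqref{eq:lyap} becomes $AS=k(x)\Sigma/2$. Let $\varrho=S_{12}/S_{11}$. The off-diagonal entries of $AS$ are $r$ times the diagonal ones, which says that $h(\varrho)=0$, where
\[
h(\rho):=(b+x)\rho-c\,\frac{1+(N-2)\rho}{N-1}-r(b+x-c\rho).
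\]
The function $h$ is strictly increasing. At $\rho_x:=(b-x)/c$, substituting $b+x=2b-c\rho_x$ gives $h(\rho_x)=F(\rho_x)$. Since $\psi_i(x\one)=b-c\varrho$, we have $\psi_i(x\one)-x=c(\rho_x-\varrho)$, which has the sign of $F(\rho_x)$. Therefore
\begin{equation}\label{eq:sign}
\psi_i(x\one)-x\ \text{ has the sign of }\ x^*-x .
\end{equation}
When $r=0$, Lemma~\ref{lem:fdt} gives $\psi(x\one)=\Phi(x\one)$, so $x^*\one=\beta^{\mathrm{CC}}$. When $r=1$, we have $\rho^*=1$.

\emph{Asymmetric slopes.} Let firm $i$ have the largest slope, $\beta_i=x$. We claim that $\psi_i(\beta)\le\psi_i(x\one)$.

If $r=0$ and $k$ is nonincreasing, then $\theta_i=\min_j\theta_j$. By Lemma~\ref{lem:fdt} and monotonicity of $\Phi$,
\[
\psi_i(\beta)\le\Phi_i(\beta)\le\Phi_i(x\one)=\psi_i(x\one).
\]
If $k$ is constant, then $K\Sigma K$ is nonnegative and does not depend on $\beta$. Every entry of $e^{-kA(\beta)h}$ is nonincreasing in $\beta$, as the series for $e^{(CI-kA)h}$ shows. By \eqref{eq:integral}, $S_{ii}(\beta)\ge S_{ii}(x\one)$, and the claim follows from \eqref{eq:diag}.

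In both cases the reverse inequality holds for the firm with the smallest slope. Together with \eqref{eq:sign}, this verifies \eqref{eq:H} for $\beta^*=x^*\one$. By Lemma~\ref{lem:max}, every price converges to $p_i(x^*\one)=a/(b-c+x^*)$, which is the stated limit.
\end{proof}

\section{Proofs of the Results on Incentives}\label{app:incentives}

\subsection{Proof of Proposition~\ref{prop:regret}}

Appendix~\ref{app:ode} applies with $N=1$, since it does not use the existence of a competitor. Here $\psi\equiv b$, $\Delta=0$ and $e=(n\eta)^{-1/2}$. Because demand is linear,
\[
\hat\beta_I-b=-\frac{\sum z_t\varepsilon_t-\bar z\sum\varepsilon_t}{n\eta V}.
\]
By \eqref{eq:V}, $V=v_T+\Op(e)$, where $v_T:=S(\beta_T)+\nu^2$ is bounded away from zero and known at the start of the block. With \eqref{eq:twoparts} and $ne^2=\sqrt T$, this gives
\begin{equation}\label{eq:expand}
n(\hat\beta_I-b)=-\sum_{s\in I}\frac{z_s\varepsilon_s}{\eta_Tv_T}+\Op(\sqrt T).
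\end{equation}
Since $b$ is interior to the slope range, it is overwhelmingly likely that $\hat\beta_I$ is not clipped.

Let $t$ be a refit date, so that $t(\beta_t-b)=\beta_1-b+\sum_I|I|\,([\hat\beta_I]-b)$. Blocks that start before $\sqrt t$ contribute $O(\sqrt t)$. Apply \eqref{eq:expand} to the remaining $O(t^{1-\chi})$ blocks. The remainders total $\Op(t^{3/2-\chi})$. The main terms have the form treated in \eqref{eq:mart}, with coefficients $\Op(t^{1/4})$, and so total $\Op(t^{3/4})$. As $\chi<3/4$, we obtain $\beta_t-b=\Op(t^{1/2-\chi})$. This extends to all $t$ because the slope is constant within blocks.

Lemmas~\ref{lem:rest} and~\ref{lem:track} now give $P_t-p(b)=\Op(t^{1/2-\chi})$, and hence almost sure convergence. The loss in period $t$ is $b(P_t-p(b))^2$, which is bounded. Its expectation is therefore $O(t^{1-2\chi+\omega})$ for every $\omega>0$. Summing over periods proves the claim. \qed

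\subsection{Proof of Theorem~\ref{thm:dominant}}

Let $\cO$ be the set of oblivious firms.

\emph{Limits.} Lemma~\ref{lem:track} and the bounds \eqref{eq:V}--\eqref{eq:cross} use the slope updates only through \eqref{eq:tv}, so they still hold. Here $S=\theta A^{-1}$, where $\theta$ is the common value of the $\theta_i$, and this matrix is uniformly positive definite on $\cB$. The error in an informed firm's vector of price coefficients is $V^{-1}$ times the vector in \eqref{eq:cross}. Hence $\hat\beta_{i,I}=b_i+\Op(e)$ for $i\notin\cO$, and Theorem~\ref{thm:ode} holds with $\psi=\Phi^\cO$.

By Lemma~\ref{lem:Phi}, $\beta^{\mathrm{CC}}\le\beta^\cO\le b$, so $\beta^\cO\in\cB$. Lemma~\ref{lem:max} gives $P_t\to p(\beta^\cO)$ almost surely. By the strong law for bounded martingale differences, firm $i$'s average profit converges to $\pi_i(p(\beta^\cO))$.

\emph{Comparison.} Fix $i\in\cO$ and write $\beta=\beta^\cO$. We show that
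\begin{equation}\label{eq:compare}
\pi_i(p(\beta))>\pi_i(p(\beta'))\qquad\text{for every }\beta'\in\cB\text{ with }\beta'\ge\beta\text{ and }\beta_i'=b_i .
\end{equation}
Taking $\beta'=\beta^{\cO\setminus\{i\}}$, which Lemma~\ref{lem:Phi} allows, then gives strict dominance. Taking $\cO=[N]$ and $\beta'=b$ gives the comparison with Nash.

Let $\beta''$ equal $\beta$ except that $\beta_i''=b_i$. The equations $y_j(p)=\beta_j(p_j-m_j)$, $j\ne i$, define a line parametrized by $p_i$, which contains both $p(\beta)$ and $p(\beta'')$. Along it, $y_i$ has slope $-\Phi_i(\beta)=-\beta_i$. So $\pi_i$ is strictly concave on the line, and it is maximized where $y_i=\beta_i(p_i-m_i)$, that is, at $p(\beta)$. Since $\beta_i<b_i$, we have $p(\beta'')\ne p(\beta)$, and therefore $\pi_i(p(\beta))>\pi_i(p(\beta''))$.

Finally, $\beta''\le\beta'$ and $p(\cdot)$ is nonincreasing, so
\[
\pi_i(p(\beta''))=b_i\bigl(p_i(\beta'')-m_i\bigr)^2\ge b_i\bigl(p_i(\beta')-m_i\bigr)^2=\pi_i(p(\beta')).
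\]
This proves \eqref{eq:compare} and the theorem. \qed

\end{document}
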